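# Channel simulation and lossy compression below the square-root barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

The strong functional representation lemma implies that $n$ uses of a channel can be simulated exactly with $nI(X;Y)+O(\log n)$ bits, but the known general constructions take exponential time. For efficient codes, the best known redundancy is $n^{1/2+\varepsilon}$, even for the easier problem of lossy compression.

We give exact simulation schemes with redundancy $n^{1/2-c/\log\log n}$ in polynomial time, for every $c$, and $n^{1/3+\varepsilon}$ in quasi-polynomial time. They cover all finite-output memoryless channels and the Gaussian channel. We deduce an algorithmic type covering lemma, and polynomial-time lossy source codes that attain the optimal second-order (dispersion) rate.

## 1. Introduction

Logarithms are base 2, $h$ is the binary entropy function, and TV is total variation distance. Fix a joint law $P_{XY}$ with mutual information $I$ and information density $\imath$.

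In a *simulation scheme*, an encoder sees an i.i.d. sequence $X^n$ and shares independent randomness $S$ with a decoder. It may also use private coins. It sends a message $M$, prefix-free given $S$, and the decoder outputs $Y^n$. The pair $(X^n,Y^n)$ must have law exactly $P_{XY}^{\otimes n}$. The *redundancy* is $\mathbb E|M|-nI$.

### Previous results

**Without a time bound**, the problem is essentially solved. Redundancy $O(\log n)$ follows from Harsha et al. [1] and the strong functional representation lemma of Li and El Gamal [2]. Li sharpened the lemma using discrete layered entropy [3] and then found its optimal constant [4]. The one-shot cost is known within a constant for every channel [5], and the optimal redundancy of non-singular channels is $(\frac12+o(1))\log n$ [6]. The general constructions examine exponentially many candidate outputs.

**With a time bound**, much less is known.

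- Polar codes simulate symmetric binary-output channels with redundancy $o(n)$ in polynomial time (Sriramu, Barsz, Polito and Wagner [7]; see also [8, 9]).
- Zhao and Li [10] obtain redundancy $O(n^{1/3}\log^{2/3}n)$ for binary-input symmetric channels by a reduction to the rejection sampler of [8]. That sampler is not known to have logarithmic redundancy and polynomial running time simultaneously.
- For lossy compression, the optimal redundancy is also logarithmic [11]. Polar codes reach the rate-distortion function [12] with polynomially small rate gap [13]. The best bound is Wang's [14]: total redundancy $n^{1/2+\varepsilon}$, using the large random kernels of [15].

To our knowledge, no scheme with redundancy $o(\sqrt n)$ and polynomial or quasi-polynomial running time was known, even for the binary symmetric channel or the binary symmetric source.

### New results

Each theorem holds in both of the following regimes. Here $c,\varepsilon>0$ are arbitrary constants and $n$ is sufficiently large.

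| Regime | Redundancy $r$ | Time $T$ |
|---|---|---|
| (P) | $n^{1/2-c/\log\log n}$ | $n^{O(1)}$ |
| (Q) | $n^{1/3+\varepsilon}$ | $n^{O((\log n)^{1/\varepsilon})}$ |

In regime (P), $r$ is smaller than $\sqrt n$ divided by any fixed power of $\log n$.

**Theorem 1 (efficient strong functional representation).** Fix $A\ge3$. Suppose that either

(a) $\mathcal Y$ is finite, $\mathcal X$ is arbitrary, and we can sample $P_X$ and evaluate $P_{Y|X}$ and $P_Y$; or

(b) $X$ is Gaussian and $Y$ is $X$ plus independent nondegenerate Gaussian noise.

Then there is an exact simulation scheme whose construction, encoding and decoding take expected time $T$, with
$$\mathbb E|M|\le nI+r,\qquad \Pr\Big(|M|>\sum_{i=1}^n\imath(X_i;Y_i)+r\Big)\le n^{-A}.$$
In case (a), all bounds are uniform over $P_{XY}$ for fixed $|\mathcal Y|$.

Including the private coins in $S$ makes $Y^n$ an efficiently computable function of $(X^n,S)$, with $H(Y^n|S)\le nI+r$.

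**Theorem 2 (algorithmic type covering).** Fix finite alphabets $\mathcal X,\mathcal Y$. There are a deterministic encoder and decoder, with worst-case time $T$ and a shared seed, such that all but a $2^{-n}$ fraction of seeds have the following property.

For every $x^n$ and every joint $n$-type $\pi$ whose first marginal is the type of $x^n$, the encoder produces a prefix-free message of at most $nI(\pi)+r$ bits. It decodes to a $y^n$ such that $(x^n,y^n)$ has joint type $\pi$.

Let $\rho$ be a finite-valued distortion measure with $\min_y\rho(x,y)=0$ for all $x$. Let $R(P,d)$ be its rate-distortion function.

**Corollary 3.** For finite alphabets, the following codes can be encoded and decoded in time $T$.

1. A code that represents every $x^n$, of type $\hat P$, with per-letter distortion at most $d$ using at most $nR(\hat P,d)+r$ bits.
2. For $d\le\frac12$, a binary covering code of radius $\lfloor dn\rfloor$ with at most $2^{n(1-h(d))+r}$ codewords.
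3. For an i.i.d. source $P$ of full support at which $R(\cdot,d)$ is differentiable, a fixed-length code with excess-distortion probability at most $\epsilon\in(0,1)$ and length
$$nR(P,d)+z_\epsilon\sqrt{n\mathsf V}+o(\sqrt n).$$
Here $z_\epsilon$ is the upper $\epsilon$-quantile of $N(0,1)$, and $\mathsf V$ is the variance under $P$ of $x\mapsto\partial R/\partial P(x)$.

Under the regularity conditions of Ingber–Kochman and Kostina–Verdú [16], the length in part 3 is optimal up to $o(\sqrt n)$. Thus the rate-distortion dispersion is attainable in polynomial time.

**Model of computation.** We count arithmetic operations and evaluations of elementary functions. In case (b) we also allow the normal distribution function and its inverse.

For finite alphabets with rational data, the bounds hold for bit operations too. All probabilities used are then rational, and random reals can be drawn lazily. The irrational quantities $H$ and $\Phi$ below affect only the schedule and the tests (8), where rounding errors of size $O(1)$ are harmless.

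### The idea

If every target bit is either fair or deterministic, simulation is linear algebra: choose the fair bits so that random parities match common random bits [17]. The remaining "soft" bits are the difficulty.

Reveal random parities of a block one at a time. They are first nearly fair and then nearly deterministic, with only $O(1)$ expected softness in the transition. Computing their conditional probabilities takes time exponential only in the softness of the block.

Polar codes with large random kernels [15, 18] iterate such a step. The position of each transition is uncertain, and successive blocks are processed one after another, so the uncertainty windows add up.

We keep this recursive structure but process successive blocks *simultaneously*, as the rows of an array. The difference between consecutive transition points is predictable to within a small quantity $\Delta$. Staggering the rows by $4\Delta$ therefore keeps their transitions in order.

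Each level multiplies the block length by $L\Delta$ and the number of columns by only $13\Delta$, where $\Delta\asymp\sqrt{L\log n}$. The final number of columns controls the redundancy.

## 2. Parameters

Let $C$ be a large absolute constant, fixed in Lemma 7. For an integer $K$, put
$$u=\lceil(A+4)\log n\rceil,\quad L=Ku,\quad \Delta=\lceil C\sqrt{Lu}\rceil,\quad \ell=L\Delta,$$
$$J=\lceil\log_\ell n\rceil,\quad N=\ell^J,\quad D_j=\Delta(13\Delta)^j .$$
Then $D_J\le13\Delta^2n^\gamma$, where
$$\gamma=\frac{\log(13\Delta)}{\log(L\Delta)}=\frac12-\frac{\log\big(L/(169\Delta)\big)}{2\log\ell}.$$

For constant $K$, we have $L/\Delta\ge\sqrt K/(2C)$ and $\log\ell=(2+o(1))\log\log n$. In regime (P), take a constant $K$ so large that $\gamma\le\frac12-2c/\log\log n$.

For $K=\lceil(\log n)^a\rceil$, we have $\gamma\to(2+a)/(4+3a)$. In regime (Q), take $a=1/\varepsilon$, which makes this limit less than $\frac13+\frac\varepsilon4$.

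In both regimes $L,\Delta,\ell$ are polylogarithmic in $n$, time $2^{O(L)}$ is allowed, and
$$(D_J+u)\log n=o(r).\tag{1}$$

Define the *softness* of a Bernoulli parameter by
$$\phi(q)=\min\{(1-2q)^2,\ \sqrt q,\ \sqrt{1-q}\}.$$
It vanishes at $0,\frac12,1$. For a product law $P=\prod_a\mathrm{Bern}(q_a)$, put $\Phi(P)=\sum_a\phi(q_a)$.

We use the standard bounds $4q(1-q)\le h(q)\le2\sqrt{q(1-q)}$. Both $h$ and $\phi$ are Hölder continuous with exponent $\frac12$.

**Lemma 4.** If the $\xi_i$ are independent and centered, and $\sum_i\mathbb E[\xi_i^2e^{|\xi_i|/4}]\le\beta L$, then
$$\Pr\Big(\Big|\sum_i\xi_i\Big|>(\beta+8)\sqrt{Lu}\Big)\le2^{-u}.$$

*Proof.* Let $\lambda=\frac14\sqrt{u/L}\le\frac14$. The inequality $e^x\le1+x+\frac12x^2e^{|x|}$ gives $\mathbb E\exp(\pm\lambda\sum\xi_i)\le e^{\beta u/32}$. By Markov's inequality, the probability is at most $2e^{-2u}\le2^{-u}$. ∎

## 3. One row

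### Sampling under linear constraints

**Lemma 5.** Let $P$ be a product law on $\mathbb F_2^B$ with $\Phi(P)\le60L$. Given $G\in\mathbb F_2^{k\times B}$ and $z\in\mathbb F_2^k$, a randomized algorithm running in time $2^{O(L)}\mathrm{poly}(B,k)$ returns either $\bot$ or some $v\in\operatorname{supp}P$ with $Gv=z$.

For every $G$, if $z=GV$ with $V\sim P$, the expected TV distance between its output law and $P(\cdot\mid Gv=z)$ is at most $2^{-u}$.

*Proof.* Let $F$ be the set of coordinates with $\phi(q_a)=(1-2q_a)^2$, and let $F'$ be its complement. Then
$$\mathbb E\big[2^{|F|}P_F(V_F)\big]=\prod_{a\in F}\big(1+(1-2q_a)^2\big)\le e^{60L},$$
$$\mathbb E\big[P_{F'}(V_{F'})^{-1/2}\big]=\prod_{a\in F'}\big(\sqrt{q_a}+\sqrt{1-q_a}\big)\le e^{60L}.$$

Put $W=2^{200L}$, and let $\mathcal L$ be the set of patterns on $F'$ with probability at least $1/W$. We can list $\mathcal L$ by extending prefixes, since at most $W$ prefixes of each length have probability at least $1/W$.

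Let $P'$ be the unnormalized restriction of $P$ to
$$\{v:\ v_{F'}\in\mathcal L,\ \ 2^{|F|}P_F(v_F)\le W\}.$$
By Markov's inequality, $P'$ has mass at least $1-2^{-u-1}$. If $\mu$ is uniform on $\mathbb F_2^F\times\mathcal L$, then $P'\le W^2\mu$.

For each pattern in $\mathcal L$, solve $Gv=z$ in the coordinates $F$ by Gaussian elimination. This lets us sample $\mu(\cdot\mid Gv=z)$. Accept a sample $v$ with probability $P'(v)/(W^2\mu(v))$. Return the first accepted sample among $t_0=2^{u+1}W^2$ trials. Return $\bot$ if none is accepted or there is no solution.

Write $P'[z]$ and $\mu[z]$ for the masses of $\{Gv=z\}$. A trial succeeds with probability $a_z=P'[z]/(W^2\mu[z])$. Both the algorithm and an exact posterior sampler give the pair $(Gv,v)$ probability at least $P'(v)\big(1-(1-a_{Gv})^{t_0}\big)$. Summing over $z$ with $a_z>0$,
$$\sum_zP'[z](1-a_z)^{t_0}\le\sum_z\frac{P'[z]}{t_0a_z}\le\frac{W^2}{t_0}=2^{-u-1}.$$
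So the two joint laws share mass at least $1-2^{-u}$. ∎

### Random parities have bounded total softness

Let $V\sim P$, where $P$ is any law on $\mathbb F_2^B$. Let $g_1,g_2,\dots$ be independent uniform vectors, and put
$$z_k=\langle g_k,V\rangle,\qquad\theta_k=\Pr(z_{k+1}=1\mid g_1,\dots,g_{k+1},z_1,\dots,z_k).$$

**Lemma 6.** $\displaystyle\mathbb E\sum_{k\ge0}\big(\phi(\theta_k)+|h(\theta_{k+1})-h(\theta_k)|\big)\le41$.

*Proof.* Let $P_k$ be the posterior after $k$ parities, let $\pi_k=P_k(V)$, and let $o_k=(1-\pi_k)/\pi_k$. The sequence $\pi_k$ is nondecreasing.

Put $\mathcal F_k=\sigma(V,g_1,\dots,g_k)$. Each wrong candidate survives the next parity with probability $\frac12$, so
$$\mathbb E[o_{k+1}\mid\mathcal F_k]=o_k/2.\tag{2}$$
By Jensen's inequality,
$$\mathbb E[\pi_{k+1}\mid\mathcal F_k]\ge\frac{2\pi_k}{1+\pi_k}\ge\pi_k+\tfrac12\pi_k(1-\pi_k).$$
Telescoping gives
$$\sum_k\mathbb E[\pi_k(1-\pi_k)]\le2.\tag{3}$$

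Define $w_k=(1-2\theta_k)^2$ if $\pi_k\le\frac12$, and $w_k=\sqrt{1-\pi_k}$ otherwise. Since $\min(\theta_k,1-\theta_k)\le1-\pi_k$, we have
$$\phi(\theta_k)\le w_k,\qquad\big|h(\theta_k)-\mathbf 1\{\pi_k\le\tfrac12\}\big|\le2w_k.$$
The indicator changes at most once, so the sum in the lemma is at most $1+5\sum_kw_k$. It remains to show $\mathbb E\sum_kw_k\le8$.

*Terms with $\pi_k\le\frac12$.* By Parseval's identity, the average of $(1-2\theta_k)^2$ over $g_{k+1}$ is $\chi_k=\sum_vP_k(v)^2$. Given the first $k$ vectors and parities, $V$ has law $P_k$. Under this conditioning,
$$\chi_k\Pr(\pi_k\le\tfrac12)\le2\sum_vP_k(v)^2\big(1-P_k(v)\big)=2\,\mathbb E[\pi_k(1-\pi_k)].$$
This is immediate if all atoms are at most $\frac12$. If the largest atom is $m>\frac12$, the left side is at most $m(1-m)\le2m^2(1-m)$. By (3), these terms contribute at most $4$.

*Terms with $\pi_k>\frac12$.* Let $\kappa$ be the first such index. It is a stopping time with $o_\kappa<1$, so (2) gives $\mathbb E\,o_{\kappa+i}\le2^{-i}$. Since $w_k\le\sqrt{o_k}$ here, these terms contribute at most $\sum_{i\ge0}2^{-i/2}<4$. ∎

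### The row procedure

We now reverse the order: generate the parities first, beginning with fair bits, and recover the vector afterwards.

**Lemma 7.** For a sufficiently large absolute constant $C$, the following holds. Let $P$ be a product law on $\mathbb F_2^B$, with $B\le n^2$ and $\Phi(P)\le60L$. Let the integers $k_0,k_1$ satisfy
$$0\le k_0\le\max\{0,H(P)-\Delta/2\},\qquad H(P)+\Delta/2\le k_1\le k_0+6\Delta.\tag{4}$$
Let $g=(g_k)$ be independent uniform vectors and $\omega$ an independent random tape. There are functions $\hat\theta_k(z_1,\dots,z_k)$, for $k_0\le k<k_1$, and $\hat V(z_1,\dots,z_{k_1})$, computable from $(P,g,\omega)$ in time $2^{O(L)}$, with the following properties.

Draw $z_1,\dots,z_{k_0}$ as fair bits, and then successively draw $z_{k+1}\sim\mathrm{Bern}(\hat\theta_k)$. Let $\tilde P$ be the law of $\hat V$ given $(g,\omega)$.

1. Either $\hat V=\bot$, or $\hat V\in\operatorname{supp}P$ and $\langle g_k,\hat V\rangle=z_k$ for all $k\le k_1$.
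2. $\mathbb E\,\mathrm{TV}(\tilde P,P)\le\eta:=20\Delta2^{-u}$.
3. $\mathbb E\Big[\sum_{k=k_0}^{k_1-1}\phi(\hat\theta_k)+\sum_{k=k_0}^{k_1-2}|h(\hat\theta_{k+1})-h(\hat\theta_k)|\Big]\le42$.

*Proof.* Call the sampler of Lemma 5 a total of $2^{2u}$ times with the first $k$ parities as constraints. Let $\hat\theta_k$ be the fraction of calls that return a $v$ with $\langle g_{k+1},v\rangle=1$. Let $\hat V$ be the result of one call with all $k_1$ constraints. Every call uses its own part of $\omega$. Part 1 is immediate.

For the analysis, consider the *reference experiment* in which $V\sim P$ and $z_k=\langle g_k,V\rangle$.

*Concentration.* The centered surprisal of a coordinate $V_a\sim\mathrm{Bern}(q)$ is $\xi=(V_a-q)\log\frac{1-q}q$, and is zero for $q\in\{0,1\}$. The function $q\mapsto\mathbb E[\xi^2e^{|\xi|/4}]$ is continuous on $(0,1)$ and symmetric about $\frac12$. It is $O((1-2q)^2)$ near $\frac12$, and near $0$ it is
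$$O\big(q^{1-1/(4\ln2)}\log^2(1/q)\big)=O(\sqrt q).$$
Hence it is $O(\phi(q))$. By Lemma 4 and $u\le\sqrt{Lu}$, we can fix $C\ge47$ so that
$$\Pr\big(|-\log P(V)-H(P)|>\Delta/2-2u\big)\le2^{-u}.\tag{5}$$

*The first $k_0$ parities.* Suppose $k_0>0$. By (5), the restriction $P''$ of $P$ to atoms of size at most $2^{-k_0-2u}$ loses mass at most $2^{-u}$. The leftover hash lemma [19] bounds the expected $\ell^1$ distance between the image of $P''$ and the uniform measure of equal mass by
$$\Big(2^{k_0}\sum_vP''(v)^2\Big)^{1/2}\le2^{-u}.$$
So, given $g$, the first $k_0$ parities have expected TV distance at most $2\cdot2^{-u}$ from fair bits.

*The next parities.* Lemma 5 and the variance of a sample mean give, in the reference experiment,
$$\mathbb E|\hat\theta_k-\theta_k|\le2\cdot2^{-u}.\tag{6}$$
Couple the two experiments one bit at a time, for fixed $(g,\omega)$. The expected TV distance between their laws of $(z_1,\dots,z_{k_1})$ is at most $(12\Delta+2)2^{-u}$.

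*Recovery.* By (2), $\mathbb E[o_{k_1}\mid V]\le2^{-k_1}/P(V)$. By (5), an exact posterior sample therefore differs from $V$ with probability
$$\mathbb E(1-\pi_{k_1})\le\mathbb E\min\{1,o_{k_1}\}\le2\cdot2^{-u}.$$
Thus $\Pr(\hat V\ne V)\le3\cdot2^{-u}$ in the reference experiment. Adding the errors proves part 2.

For part 3, start from Lemma 6. By (6) and Hölder continuity, replacing $\theta_k$ by $\hat\theta_k$ changes the expectation by $O(\Delta2^{-u/2})$. The sum is always at most $12\Delta$, so changing experiments costs at most $12\Delta\eta$. Both errors are $o(1)$. ∎

## 4. The recursion

Let $p_1,\dots,p_n\in[0,1]$ be independent random variables whose laws both parties can sample. Only the encoder knows their values. Set $p_i=\frac12$ for $n<i\le N$.

Place bits $y_1,\dots,y_N$ at the leaves of a complete $\ell$-ary tree of height $J$. For a node $v$, let $y_v$ be the bits below it, and let $P_v=\prod\mathrm{Bern}(p_i)$ be their target law.

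### Streams

Each internal node has its own independent shifts, hash vectors and tapes, specified below. Shifts and hash vectors are public. The *environment* of $v$ consists of all these objects in its subtree, together with the $p_i$ below it.

We construct a *stream* at each node $v$ of height $j$. It has two parts.

- The **layout** is public. It consists of a finite list of *frozen* linear forms in $y_v$ and, for each $s\ge1$, a finite list of linear forms called *column $s$*. Positions in a column are called *cells*. Columns $s\le0$ are empty.
- The **rule** is deterministic given the environment. It receives values for the frozen forms and then for the columns in order. Before each column, it either aborts or gives a *forecast* in $[0,1]$ for every cell. After at most $D_j$ columns it has either aborted or output a value of $y_v$. After an output, it forecasts each cell by evaluating its form.

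In a *run*, the frozen values are independent fair bits. Each column is drawn with independent Bernoulli entries according to its forecasts. Let $Q_v$ be the law of the output given the environment, with $\bot$ denoting an abort.

If column $s$ has forecasts $q_a$, define its softness and *deficit* by
$$\Phi_s=\sum_a\phi(q_a),\qquad\delta_s=\sum_a\big(1-h(q_a)\big).$$
After an abort, set $\Phi_s=0$ and $\delta_s=\delta_{s-1}$.

We maintain three invariants. Expectations include the environment.

**(S1)** In every positive-probability run that does not abort, each frozen value and each cell equals its linear form evaluated at the output.

**(S2)** Always $\Phi_s\le1$ and $|\delta_s-\delta_{s-1}|\le2$. Moreover,
$$\mathbb E\sum_s\big(\Phi_s+|\delta_s-\delta_{s-1}|\big)\le7D_j/\Delta.$$

**(S3)** $\mathbb E\,\mathrm{TV}(Q_v,P_v)$ is at most $4D_J\eta$ times the number of internal nodes in the subtree of $v$.

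At leaf $i$ there are no frozen forms, and every column $s\ge1$ is the single form $y_i$. The first forecast is $p_i$, and the rule outputs the first value it receives. Since $D_0=\Delta$, the invariants hold.

### The layout of a parent

Consider a node of height $j\ge1$, and write $D=D_{j-1}$. Draw independent uniform shifts $\sigma_1,\dots,\sigma_\ell\in\{0,\dots,D-1\}$.

For $1\le t\le2D$, let $V_t$ be the concatenation, over the children $i$, of column $t-\sigma_i$ of child $i$. Its length $B_t\le2\ell D\le n^2$ is public.

Given the children's frozen values and $V_1,\dots,V_{t-1}$, their forecasts define a product law $P_t$ for $V_t$, unless a child aborts. We have
$$\Phi(P_t)=\sum_i\Phi_{i,t-\sigma_i},\qquad H(P_t)=B_t-Z_t,\qquad Z_t:=\sum_i\delta_{i,t-\sigma_i}.$$

Let $\mathcal R$ be the experiment in which the children perform independent runs. Fix integers $m_t$ with
$$|m_t-\mathbb E_{\mathcal R}Z_t|\le1,\qquad m_0=0.\tag{7}$$
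The expectation includes the environments and shifts, so the $m_t$ are design constants. We explain how to compute them below.

*Row $t$* is the sequence of forms $\langle g_{t,k},V_t\rangle$, $k\ge1$, where the hash vectors $g_{t,k}$ are independent and uniform. Give this row the public offset
$$b_t=B_t-m_t-4\Delta t+\Delta.$$
If $k\le b_t$, its $k$-th form is frozen. Otherwise that form is placed in column $k-b_t$. A row with negative offset is absent from the first few columns.

The children's frozen forms remain frozen in the parent.

### The rule of a parent

The rule passes the children their frozen values, sets $\tau_0=0$, and then performs the following steps for $t=1,\dots,2D$.

1. Obtain $P_t$ from the children, and abort if a child aborts. Set
$$\tau_t=\lfloor H(P_t)\rfloor+\Delta-b_t=4\Delta t+m_t-\lceil Z_t\rceil.$$
Abort unless
$$\Phi(P_t)\le60L\quad\text{and}\quad2\Delta\le\tau_t-\tau_{t-1}\le6\Delta.\tag{8}$$

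2. Put $k_0=\max\{0,b_t+\tau_{t-1}\}$ and $k_1=b_t+\tau_t=\lfloor H(P_t)\rfloor+\Delta$. By (8), these satisfy (4).

3. In the columns $\tau_{t-1}<s\le\tau_t$, call row $t$ *current*. Forecast the cells that are present as follows.
   - A row $t'<t$ is *finished*. Its forecast is its form evaluated at the known vector $V_{t'}$.
   - A row $t'>t$ is *waiting*. Its forecast is $\frac12$.
   - Row $t$ uses the forecasts $\hat\theta_k$ of Lemma 7, with law $P_t$ and its own tape $\omega_t$.

4. After column $\tau_t$, compute $\hat V$ from the first $k_1$ values of row $t$. Abort if it is $\bot$. Otherwise set $V_t=\hat V$ and pass its entries to the children as their next columns.

After row $2D$, each child has received more than $D$ columns and has produced its output. The parent outputs their concatenation. This happens by column $\tau_{2D}\le12\Delta D<D_j$.

### Verification

The following observation is used twice.

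> Before row $t$ becomes current, the rule has not used its hash vectors, its tape, or its first $k_0$ values. In a run, those values are independent fair bits, because each was frozen or waiting. Hence, conditionally on the earlier rows, row $t$ is exactly the experiment of Lemma 7 with fresh $(g,\omega)$.

**(S1).** By Lemma 7(1), $V_t$ agrees with the first $k_1$ values of row $t$, and the later values are computed from $V_t$. Also $V_t\in\operatorname{supp}P_t$, so each child follows a positive-probability run. Now apply (S1) to the children.

**(S2).** Only the current row contributes to softness, so $\Phi_s\le1$.

While row $t$ is current, each of the $t-1$ finished rows is present and contributes $1$ to the deficit. Waiting rows contribute $0$. Thus
$$\delta_s=t-1+x_s,\qquad x_s\in[0,1],$$
where $x_s=1-h(\hat\theta_k)$ if the current cell is present, and $x_s=0$ otherwise. After the output, $\delta_s=2D$. In particular, $|\delta_s-\delta_{s-1}|\le2$.

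To bound the total variation of $\delta_s$, insert the values $t-1$ and $t$ at the two ends of row $t$'s period. This adds at most $2$ to the sum in Lemma 7(3). Each row therefore contributes at most $44$ in expectation, and the total is at most
$$88D<91D=7D_j/\Delta.$$

**(S3).** We first bound the probability that a test fails under $\mathcal R$. Each shift is uniform on $D$ values and independent of its child's run. By (S2), for each fixed $t$,
$$\sum_{i=1}^{\ell}\mathbb E\big[\Phi_{i,t-\sigma_i}+|\delta_{i,t-\sigma_i}-\delta_{i,t-1-\sigma_i}|\big]\le\ell\cdot\frac1D\cdot\frac{7D}\Delta=7L.$$

Under $\mathcal R$, the terms belonging to different children are independent. If $|\zeta|\le2$ and $\xi=\zeta-\mathbb E\zeta$, then $\mathbb E[\xi^2e^{|\xi|/4}]\le2e\,\mathbb E|\zeta|$. So Lemma 4 applies with $\beta=39$, both to the softnesses and to the deficit increments. Except with probability $2\cdot2^{-u}$,
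$$\sum_i\Phi_{i,t-\sigma_i}\le54L,\qquad\big|Z_t-Z_{t-1}-\mathbb E(Z_t-Z_{t-1})\big|\le47\sqrt{Lu}\le\Delta.$$
By (7), these imply $|\tau_t-\tau_{t-1}-4\Delta|\le\Delta+3$. Hence (8) holds unless a child has aborted.

Now fix the environment and couple the parent's run with $\mathcal R$, one vector $V_t$ at a time. Give the children the same frozen values in both. While the histories agree and the tests pass, the parent draws $V_t$ from the law $\tilde P_t$ of Lemma 7, and $\mathcal R$ draws it from $P_t$. Couple these draws maximally. If a child aborts, both experiments output $\bot$.

Under $\mathcal R$, the history before row $t$ is independent of that row's hash vectors and tape. Averaging over the environment, the first disagreement therefore occurs at row $t$ with probability at most $\eta+2\cdot2^{-u}\le2\eta$.

The output of $\mathcal R$ is the concatenation of independent child outputs. Consequently
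$$\mathbb E\,\mathrm{TV}(Q_v,P_v)\le4D\eta+\sum_{\text{children }w}\mathbb E\,\mathrm{TV}(Q_w,P_w),$$
which proves (S3).

### Running time

Each child is advanced along a single history, with no backtracking. A run of the root therefore makes polynomially many calls to Lemma 7 and takes time $2^{O(L)}$.

The constants $m_t$ are computed from the leaves upward. At each node, simulate $\mathcal R$ independently $n^6$ times, with freshly sampled environments and shifts, and round the empirical mean of $Z_t$. Since $0\le Z_t\le n^2$, Hoeffding's inequality shows that all instances of (7) hold except with probability $2^{-n}$.

Both parties do this with a separate part of the common randomness. The total time is still $2^{O(L)}$.

## 5. From the root stream to an exact code

**Proposition 8.** There is a scheme with expected time $2^{O(L)}$ such that, for every $p_1,\dots,p_n$, the output has law exactly $P=\prod_{i\le n}\mathrm{Bern}(p_i)$. Always $|M|\le n+1$. With probability at least $1-n^{-A}$, including the randomness of the $p_i$,
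$$|M|\le n+\log P(Y^n)+3D_J+3u+1.$$

*Proof.* Write $D=D_J$. Let $Q$ be the output law of the root, and let $P_N$ be its target law. Because the padding bits are fair, $N+\log P_N(y)=n+\log P(y^n)$.

*Evaluating $Q$.* By (S1), a run with output $y$ must use the values of the forms at $y$. Feed these values to the rule and multiply their probabilities. The result is $Q(y)$ if the rule outputs $y$; otherwise $Q(y)=0$. This takes time $2^{O(L)}$.

*Sampling.* The common randomness includes an independent *table* of fair bits, one for each frozen form and each cell in the root's first $D$ columns. The encoder runs the root, taking frozen values and waiting cells from the table. It uses private coins for current cells.

If the run outputs $y$, the encoder accepts it with probability $\min\{1,P_N(y)/Q(y)\}$.

If the run aborts or its output is rejected, the encoder uses a fallback. It draws $y\sim P_N$ repeatedly, accepting each draw with probability $(1-Q(y)/P_N(y))_+$.

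Given the environment, the fallback is entered with probability $\epsilon_0=\mathrm{TV}(Q,P_N)$, and each of its trials succeeds with probability $\epsilon_0$. The expected number of fallback trials is therefore at most $1$. The final law is
$$\min(P_N,Q)+(P_N-Q)_+=P_N.$$
This holds whether or not the estimates (7) are accurate.

*The message.* The schedule $\tau=(\tau_t)_{t\ge1}$ of the root is a subset of $\{1,\dots,D\}$, so it takes $D$ bits to describe. It determines which cells were waiting. It therefore determines a public linear system $\mathcal A_\tau$, stating that each frozen form and each waiting cell equals its table bit. Let $a_\tau$ be the number of equations.

By (S1), the output of the run solves $\mathcal A_\tau$. The encoder sends a flag, the schedule, and the $N-\operatorname{rank}\mathcal A_\tau$ free coordinates of $y$. The decoder recovers $y$ by Gaussian elimination and outputs $y^n$.

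In the fallback, or whenever it is shorter, the encoder instead sends the other flag followed by $y^n$. The code is prefix-free given the common randomness.

*Its length.* Let $w$ be the product of the probabilities of the privately drawn cell values. Then $Q(y)=2^{-a_\tau}w$. Each of the following events has probability at most $2^{-u}$.

- *The run's output is accepted and $Q(y)>2^uP_N(y)$.* Such an output is accepted with probability less than $2^{-u}$.
- *$w<2^{-D-u}$.* There is at most one private cell per column, so given the table and environment there are at most $2^D$ runs.
- *For some schedule $\tau$, the system $\mathcal A_\tau$ is solvable and has rank less than $a_\tau-D-u$.* For a fixed schedule, a uniform table makes the system solvable with probability $2^{\operatorname{rank}\mathcal A_\tau-a_\tau}$. Take a union bound over at most $2^D$ schedules.

When (7) holds, (S3) bounds the probability of the fallback by $4ND\eta\le n^32^{-u}$. All the exceptional events together have probability at most $n^{-A}$. Outside them,
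$$\operatorname{rank}\mathcal A_\tau\ge a_\tau-D-u=\log w-\log Q(y)-D-u\ge-\log P_N(y)-2D-3u.$$
Substituting this into $|M|\le1+D+N-\operatorname{rank}\mathcal A_\tau$ proves the bound. ∎

## 6. Proof of Theorem 1

Let $F$ be the distribution function of $Y$, ordering $\mathcal Y$ arbitrarily in case (a). Write $Y=F^{-1}(U)$, with $U$ uniform on $[0,1]$ and $X-Y-U$ a Markov chain. Given $X=x$, the density of $U$ is
$$f_x(s)=2^{\imath(x;F^{-1}(s))}.$$

We simulate the first $k=O(\log n)$ binary digits of $U_1,\dots,U_n$, one digit position at a time. For each position, apply Proposition 8 with accuracy $A+1$ and fresh randomness, taking
$$p_i=\Pr(\text{next digit of }U_i\text{ is }1\mid X_i,\text{ earlier digits of }U_i).$$
The earlier positions were simulated exactly, so the $p_i$ are i.i.d. with a law both parties can sample.

The decoder now knows a dyadic interval $C_i$ of length $2^{-k}$ for each $U_i$. Let $\bar f_i$ be the average of $f_{X_i}$ over $C_i$. By the chain rule, except with probability $kn^{-A-1}$, the number of bits sent so far is at most
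$$\sum_i\log\bar f_i+k(3D_J+3u+1).\tag{9}$$
It remains to complete the samples. Put $\alpha=n^{-A-2}$.

**Finite output.** Choose $k$ with $2^{-k}\le\alpha/|\mathcal Y|$. Except with probability $n\alpha$, the function $F^{-1}$ is almost everywhere constant on every $C_i$. In that case $C_i$ determines $Y_i$, and $\log\bar f_i=\imath(X_i;Y_i)$.

Otherwise the encoder samples $Y^n$ from its conditional law given $X^n$ and the intervals, and sends it uncompressed.

**Gaussian channel.** Normalize so that $X\sim N(0,1)$ and the noise is $N(0,\sigma^2)$. At $y=F^{-1}(s)$,
$$\ln f_x(s)=\frac12\ln\frac{1+\sigma^2}{\sigma^2}+\frac{y^2}{2(1+\sigma^2)}-\frac{(y-x)^2}{2\sigma^2}.$$
Thus $f_x$ is unimodal, with supremum $O(e^{x^2/2})$.

Choose $b=O(\sqrt{\log n})$ with $\Pr(|X|>b)\le\alpha$. For $|x|\le b$ and $s\in[\alpha,1-\alpha]$, the derivative of $\log f_x$ has absolute value $n^{O(1)}$. We can therefore choose $k=O(\log n)$, with $2^{-k}\le\alpha$, so that $\log f_x$ varies by at most $\alpha$ on every dyadic interval of length $2^{-k}$ in this range.

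If all $|X_i|\le b$, complete each $U_i$ by rejection sampling. Use common uniform proposals in $C_i$ and acceptance probability $f_{X_i}/\sup_{C_i}f_{X_i}$. Averaged over $C_i$, the expected number of proposals is at most $\sup f_{X_i}=n^{O(1)}$.

Send one flag if all first proposals are accepted. Otherwise send the other flag and all the indices, in an Elias code. With probability $1-O(n\alpha)$, only the flag is needed and $\sum_i\log\bar f_i\le\sum_i\imath(X_i;Y_i)+1$.

If some $|X_i|>b$, signal this at the start and use randomized scalar quantization [20] for the whole block instead. For each coordinate, share $R$, distributed as $\sigma$ times a chi variable with three degrees of freedom, and an independent $\Theta\sim\mathrm{Unif}[0,1]$. Send $j=\lfloor X_i/(2R)+\Theta\rfloor$ in an Elias code, and output $2R(j-\Theta+\frac12)$.

Given $X_i$ and $R$, the error is uniform on $[-R,R]$. Given $X_i$ alone it is therefore exactly $N(0,\sigma^2)$. The codeword length has finite second moment.

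**Conclusion.** In both cases the simulation is exact. By (1) and (9),
$$|M|\le\sum_i\imath(X_i;Y_i)+o(r)$$
except with probability $n^{-A}$.

Both $|M|$ and $\sum_i\imath(X_i;Y_i)$ have second moment $O(n^2\log^2n)$. In case (a) this is uniform, since $\Pr(|\imath(X;Y)|>s)\le(|\mathcal Y|+1)2^{-s}$. By Cauchy–Schwarz and $A\ge3$, the exceptional event contributes $o(1)$ to the expectation. Hence $\mathbb E|M|\le nI+o(r)$. ∎

## 7. Type covering and lossy compression

*Proof of Theorem 2.* Let $s=|\mathcal X||\mathcal Y|$ and $A=s+3$. For a joint type $\pi$, apply Theorem 1 with $P_{XY}=\pi$. As its proof shows, we may replace $r$ by $r/3$. Stop the scheme if it exceeds $n^A$ times its expected-time bound.

Call a trial *successful* if it finishes, $(X^n,Y^n)$ has type $\pi$, and $|M|\le nI(\pi)+r/3$.

An i.i.d. sample from $\pi$ has type $\pi$ with probability at least $(n+1)^{-s}$, and its information density is then exactly $nI(\pi)$. So a trial succeeds with probability at least
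$$(n+1)^{-s}-2n^{-A}\ge\tfrac12(n+1)^{-s}.$$

Success forces $X^n$ to have type $\pi_X$. The same lower bound therefore holds when $X^n$ is uniform in that type class. For a fixed $x^n$, we obtain this distribution by applying a shared random permutation, which the decoder later undoes.

Let the seed contain all the randomness, including the encoder's coins, for $n^{s+2}$ independent trials. For fixed $(x^n,\pi)$, all trials fail with probability $e^{-\Omega(n^2)}$. There are at most $|\mathcal X|^n(n+1)^s$ such pairs, so all but a $2^{-n}$ fraction of seeds work for every pair.

The encoder sends $\pi$, the index of a successful trial, and that trial's message. The length is at most $nI(\pi)+r/3+O(\log n)$. ∎

*Proof of Corollary 3.* For part 1, take an optimal test channel $W$ for $R(\hat P,d)$. Round each count $n\hat P(x)W(y|x)$ down, and assign the remainder for each $x$ to a letter of zero distortion.

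This gives a joint type with marginal $\hat P$ and distortion at most $d$. Its probabilities differ from those of $\hat PW$ by $O(1/n)$, so its mutual information is at most $R(\hat P,d)+O((\log n)/n)$. The encoder tries all of the polynomially many admissible joint types and keeps the shortest message. The bound in the preceding proof absorbs the additional $O(\log n)$.

Part 2 follows from part 1, since $R(\hat P,d)\le1-h(d)$ for binary Hamming distortion.

For part 3, the central limit theorem for types and the delta method give
$$\sqrt n\,\big(R(\hat P,d)-R(P,d)\big)\Rightarrow N(0,\mathsf V).$$
Take the code length to be the $(1-\epsilon)$-quantile of $nR(\hat P,d)+r$, rounded up. Pad shorter messages, and send an arbitrary string when the message does not fit. Since $r=o(\sqrt n)$, this length has the stated expansion. ∎

## 8. Limitations

The results are asymptotic. The degree of the polynomial in regime (P) is very large, and we make no claim of practicality.

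We obtain a fixed exponent below $\frac12$ only in quasi-polynomial time. Whether polynomial time suffices for that, and whether any efficient scheme reaches the optimal redundancy $O(\log n)$, remain open.
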